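\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dCE}{d_{\rm CE}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\ot}{\otimes}
\newcommand{\wg}{\wedge}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\prt}{par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
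\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sc Factorization of Gelfand--Fuks classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Gelfand--Fuks class of nonzero weight of the Lie algebra of divergence free formal vector fields is the product of the volume class and a leaf cohomology class. This applies to all exotic classes of Hamiltonian vector fields on the plane, where the factorization was known for two classes, by machine computation. In dimension $2n$, the image of Kontsevich's homomorphism is shown to be the annihilator of the symplectic class in every weight other than $2$. The proofs use the Koszul differential of the mixed complex of Rangipour and S\"utl\"u. It follows that the cochain algebra of divergence free vector fields is formal and has trivial products. We also disprove, for all $n\ge3$, a conjecture of Kotschick and Morita on trivalent classes.
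\end{abstract}

\section{Introduction}

A foliation with a transverse volume form, or a transverse symplectic form, receives characteristic classes from the Gelfand--Fuks complex of the Lie algebra $\g$ of formal vector fields in $N$ variables that preserve the form. Dilations grade this complex by a weight $w$. Let $\g^0\subset\g$ be the isotropy subalgebra of the origin, and let $\h\subset\g$ be a Lie algebra of linear fields. Multiplication by the volume cocycle $v$ defines a map
\begin{equation}\label{kont}
v\wg\ :\ H^{q-N}(\g^0,\h)_{w+N}\longrightarrow H^{q}(\g,\h)_w .
\end{equation}
For the Lie algebra $\ham_{2n}$ of Hamiltonian fields, $v$ is a multiple of the top power of the symplectic cocycle $\om$, and \eqref{kont} is the homomorphism of Kontsevich \cite{Kont}. Its source is the universal leaf cohomology. A class in its image therefore factors in the way the Godbillon--Vey class does, into a transverse form and a class along the leaves.

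Classes of positive weight are called exotic. The first one was found for $\ham_2$ by Gelfand, Kalinin and Fuks \cite{GKF}. Perchik's calculation of Euler characteristics \cite{Perc} showed that there are many more, and Metoki \cite{Meto} constructed a second one. The question is which of these classes lie in the image of \eqref{kont}. The following is known.
\begin{itemize}
\item Kotschick and Morita \cite{KM} proved that the Gelfand--Kalinin--Fuks class, which spans $H^7(\ham_2,\fsp_2)_8$, factors. They conjectured the same for the Metoki class in $H^9(\ham_2,\fsp_2)_{14}$.
\item Mikami \cite{Mika} confirmed this conjecture.
\item In higher dimensions, Kotschick and Morita \cite[Section 3]{KM} conjectured that the leaf classes built from cubic Hamiltonians alone never produce an exotic class. They proved this for $n=1$.
\end{itemize}
The two factorizations were obtained from explicit matrices of the coboundary, with the help of a computer. Further computations of these cohomology groups are in \cite{MKN,MF}. To our knowledge no other exotic class has been shown to factor.

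In this paper we prove that for the Lie algebra $\s_N$ of divergence free fields, the map \eqref{kont} is surjective for every $N\ge2$, every $\h$, every degree and every weight $w\ne0$ (Theorem \ref{main}). Since $\s_2=\ham_2$, \emph{all} exotic classes of Hamiltonian fields on the plane factor. The same holds for the Poisson algebra in every dimension (Theorem \ref{poisson}). For $\ham_{2n}$ we prove that a class of weight $w\neq2$ factors if and only if it is annihilated by $\om$, and that every class of nonzero weight has a representative divisible by $\om$ (Theorem \ref{hamthm}).

Next, we determine the multiplicative structure for $\s_N$. All products and Massey products of classes of positive degree vanish, and the cochain algebra is formal (Theorem \ref{formal}). Finally, we show that the conjecture in the third item above is false for every $n\geq 3$ (Theorem \ref{cubic}). We do not decide that conjecture for $n=2$. For $n\ge2$ we also leave open the weight $2$ case of the criterion, and whether $\om$ annihilates every exotic class.

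The factorization theorems rest on an idea of Rangipour and S\"utl\"u \cite{RS}. They attach a Koszul differential $\dK$ to a coaction on the coefficients of the Chevalley--Eilenberg complex, and they show that its anticommutator with $\dCE$ is governed by a stability condition and a Yetter--Drinfeld condition. Their examples include the truncated Weil algebra and the complexes with generalized coefficients of \cite{KV,AM}. We carry their formula over to infinite dimensional graded Lie algebras and use it with both kinds of coefficients. For truncated Weil coefficients the anticommutator vanishes, and $\dK$ embeds the cohomology of nonzero weight into the cohomology of the coadjoint module. For distributions the anticommutator is a number operator up to terms of lower order, and $\dK$ contracts the complex onto the multiples of $v$. The divergence, or the Poisson algebra, links the two coefficient modules. The last section uses invariant theory instead.

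All vector spaces are complex. The constructions are defined over $\mathbb Q$, so the results hold over $\mathbb R$ as well. For a graded space $M=\bigoplus M_k$ we write $M^\vee=\bigoplus M_k^*$, and we give $M_k^*$ the weight $k$.

\tableofcontents

\section{The mixed complex of a Lie algebra of vector fields}

In this section we fix notation and recall the Koszul differential of \cite{RS}. We then compute its anticommutator with the Chevalley--Eilenberg coboundary for two modules.

\subsection{Gelfand--Fuks cochains}

Let $\Oc=\C[x_1,\dots,x_N]$ with $N\ge2$. Let $W=\bigoplus_{k\ge-1}W_k$ be the Lie algebra of polynomial vector fields, where the fields in $W_k$ have homogeneous coefficients of degree $k+1$. The Euler field $E=\sum x_j\partial_j$ satisfies $[E,X]=kX$ for $X\in W_k$. The letter $\g$ stands for one of the following graded Lie algebras:
\begin{itemize}
\item the Lie algebra $\s_N\subset W$ of divergence free fields;
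\item for $N=2n$, the Poisson algebra $\p_{2n}$, which is $\Oc$ with the standard Poisson bracket and with the polynomials of degree $k+2$ placed in degree $k$;
\item the quotient $\ham_{2n}=\p_{2n}/\C1$.
\end{itemize}
In each case $\g$ acts on $\Oc$ by divergence free fields, $\g_k$ acting through $W_k$, and $\g_0$ is $\fsl_N$ or $\fsp_{2n}$. The isotropy subalgebra is $\g^0=\bigoplus_{k\ne-1}\g_k$. In particular $\p_{2n}^0=\C1\oplus\ham_{2n}^0$ as Lie algebras.

Let $e_1,\dots,e_N$ be the basis of $\g_{-1}$ that acts by $\partial_1,\dots,\partial_N$, with dual basis $\xi^1,\dots,\xi^N$. We extend these to dual homogeneous bases $\{X_i\}$ of $\g$ and $\{\theta^i\}$ of $\g^\vee$. We write $k_i$ for the degree of $X_i$, and $[X_i,X_l]=\sum_sC^s_{il}X_s$.

The algebra $C(\g)=\bigwedge\g^\vee$, with the differential determined by $d\theta(X,Y)=-\theta([X,Y])$, is the complex of continuous cochains of the formal completion of $\g$. We denote the contractions and the Lie derivatives on it by $\iota_X$ and $\Lc_X=d\iota_X+\iota_Xd$.

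Our coefficient modules $M$ are graded by weight. The weights are bounded below, the weight spaces are finite dimensional, and $\g_k$ lowers the weight by $k$. We put $C(\g;M)=C(\g)\ot M$ and
\begin{equation}
\dCE(\beta\ot m)=d\beta\ot m+\sum_l\theta^l\wg\beta\ot X_lm .
\end{equation}
The sum is finite. The coboundary preserves the weight, and every weight space of $C(\g;M)$ is finite dimensional.

We fix a subalgebra $\h\subset\g_0$, possibly zero. The relative subcomplex $C(\g,\h;M)$ consists of the cochains annihilated by $\iota_Y\ot1$ and by $\Lc_Y\ot1+1\ot Y$ for all $Y\in\h$. We call a linear map between cochain spaces \emph{admissible} if it is $\g_0$-equivariant and commutes up to sign with $\iota_Y$ for all $Y\in\g_0$. Admissible maps preserve relative cochains.

\begin{lemma}\label{vol}
The cochain $v=\xi^1\wg\dots\wg\xi^N$ is closed. Multiplication by $v$ identifies $C(\g^0,\h)$, up to the sign of the differential, with the subcomplex of $C(\g,\h)$ formed by the cochains divisible by $v$.
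\end{lemma}

\begin{proof}
Since $\g_{-2}$ is central, $d\xi^j$ lies in $\g_{-1}^*\wg\g_0^*$. Hence $dv$ is, up to sign, the product of $v$ with the trace of the action of $\g_0$ on $\g_{-1}$. This trace is zero. The annihilator of $v$ is the ideal generated by the $\xi^j$, and the quotient of $C(\g)$ by this ideal is $C(\g^0)$. Finally, $\iota_Yv=\Lc_Yv=0$ for $Y\in\g_0$.
\end{proof}

The lemma defines the map \eqref{kont}.

\subsection{The Koszul differential}

Let $L^i$ be commuting operators on $M$, indexed by the basis of $\g$. In the language of \cite{RS} they form a coaction of $\g$, and the associated Koszul differential is
\begin{equation}
\dK=\sum_i\iota_{X_i}\ot L^i .
\end{equation}
The following formula is taken from \cite[Section 2]{RS}, where $\g$ is finite dimensional. The vanishing of its right hand side expresses the Yetter--Drinfeld and stability conditions of that paper.

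\begin{proposition}\label{anti}
On $C(\g;M)$ we have
\begin{equation}\label{antieq}
\dCE\dK+\dK\dCE=\sum_i\Lc_{X_i}\ot L^i+\sum_{i,l}\theta^l\iota_{X_i}\ot[X_l,L^i]+\sum_i1\ot L^iX_i .
\end{equation}
\end{proposition}

\begin{proof}
On a given cochain, each sum has only finitely many nonzero terms. The anticommutator of $\dK$ with $d\ot1$ is the first sum. Its anticommutator with $\sum_l\theta^l\ot X_l$ is
\[
\sum_{i,l}\bigl(\theta^l\iota_{X_i}\ot X_lL^i+\iota_{X_i}\theta^l\ot L^iX_l\bigr).
\]
The relation $\iota_{X_i}\theta^l=\delta_i^l-\theta^l\iota_{X_i}$ turns this into the other two sums.
\end{proof}

\subsection{Truncated Weil coefficients}

We first take $M=\C\oplus\g^\vee$, the symmetric algebra of $\g^\vee$ truncated above degree one, and we let $L^i$ be multiplication by $\theta^i$. The only nonzero component of the Koszul differential is
\begin{equation}
\dK:C^q(\g)\to C^{q-1}(\g;\g^\vee),\qquad \dK\alpha=\sum_i\iota_{X_i}\alpha\ot\theta^i .
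\end{equation}
From now on $\dK$ denotes this map. On cohomology it is the variation homomorphism of Gelfand, Feigin and Fuks \cite{GFF}.

Let $D$ be the derivation of $\g$ that acts on $\g_k$ as multiplication by $k$. We define
\begin{equation}
I:C^{q-1}(\g;\g^\vee)\to C^q(\g),\qquad I(\beta\ot\phi)=(\phi\circ D)\wg\beta .
\end{equation}

\begin{proposition}\label{euler}
The maps $\dK$ and $I$ are admissible and anticommute with the Chevalley--Eilenberg coboundaries. For a cochain $\alpha$ of weight $w$ we have
\begin{equation}\label{eulereq}
I\dK\alpha=w\,\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Both maps are admissible, because $\sum X_i\ot\theta^i$ is invariant and because $D$ vanishes on $\g_0$ and commutes with its action.

We apply \eqref{antieq} to $\alpha\ot1$. The third sum vanishes. Since $\Lc_{X_i}=-\sum C^s_{il}\theta^l\iota_{X_s}$ and $X_l\theta^s=-\sum_i C^s_{li}\theta^i$, the first two sums add up to
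\[
-\sum_{i,l,s}(C^s_{il}+C^s_{li})\,\theta^l\wg\iota_{X_s}\alpha\ot\theta^i=0 .
\]

For $\phi\in\g^\vee$, the two-cochain $\sum_l((X_l\phi)\circ D)\wg\theta^l$ takes on $(X,Y)$ the value
\[
\phi([DX,Y])+\phi([X,DY])=\phi(D[X,Y]).
\]
It therefore equals $-d(\phi\circ D)$, and
\[
I\dCE(\beta\ot\phi)=(\phi\circ D)\wg d\beta-d(\phi\circ D)\wg\beta=-dI(\beta\ot\phi).
\]
Finally, $I\dK=\sum_ik_i\,\theta^i\iota_{X_i}$, which is the weight operator.
\end{proof}

The identity \eqref{eulereq} is a counterpart of the Cartan homotopy formula that Goodwillie \cite{Good} uses for graded algebras in cyclic homology.

\subsection{Generalized coefficients}

We now take the module $\Dc=\Oc^\vee$ of distributions supported at the origin. Vector fields and polynomials act on it by
\[
(X\phi)(f)=-\phi(Xf),\qquad (g\phi)(f)=\phi(gf),
\]
so that $[X,g]$ is multiplication by $X(g)$. We say that a distribution has order $r$ if it lies in the dual of the space of homogeneous polynomials of degree $r$. We write $\delta\in\Dc$ for evaluation at the origin, and $\varepsilon:\Dc\to\C$ for the $\g$-module map $\varepsilon(\phi)=\phi(1)$.

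The next statement is a form of Shapiro's lemma for an induced module. The Koszul differential gives a proof that works for all $\h$ at once.

\begin{proposition}\label{local}
The map
\begin{equation}
\Lambda:H^{q-N}(\g^0,\h)\to H^q(\g,\h;\Dc),\qquad \eta\mapsto v\wg\eta\ot\delta ,
\end{equation}
is an isomorphism, and $\varepsilon\Lambda$ is the map \eqref{kont}.
\end{proposition}

\begin{proof}
Let $Z=v\wg C(\g)\ot\delta$. We have $X\delta=0$ for $X\in\g^0$, and $\xi^j\wg v=0$. Hence $Z$ is a subcomplex of $C(\g;\Dc)$. By Lemma \ref{vol}, its relative part $Z_\h$ is a shifted copy of $C(\g^0,\h)$. We have to show that $C(\g,\h;\Dc)/Z_\h$ is acyclic.

Consider the coaction in which the operator attached to $e_j$ is multiplication by $x_j$ and all other operators are zero. Its Koszul differential is
\[
\kappa=\sum_j\iota_{e_j}\ot x_j .
\]
This map preserves the weight. It is admissible because the Euler field commutes with linear fields, and it vanishes on $Z$ because $x_j\delta=0$. By \eqref{antieq}, the operator $P=\dCE\kappa+\kappa\dCE$ is
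\begin{equation}
P=\sum_j\Lc_{e_j}\ot x_j+\sum_{j,l}\theta^l\iota_{e_j}\ot X_l(x_j)+\sum_j1\ot x_je_j .
\end{equation}

We apply $P$ to $\beta\ot\phi$, where $\beta$ is a monomial with exactly $p$ factors among the $\xi^j$ and $\phi$ has order $r$. The first sum lowers the order. In the second sum, the terms with $k_l\ge0$ lower the order, a term with $k_l=-2$ is zero, and the terms with $k_l=-1$ add up to $\sum_j\xi^j\iota_{e_j}$, which is multiplication by $p$. The third sum is multiplication by $-(N+r)$, because
\[
\sum_j(x_je_j\phi)(f)=-\phi\Bigl(\sum_j\partial_j(x_jf)\Bigr)=-(N+r)\,\phi(f).
\]
Thus
\begin{equation}
P(\beta\ot\phi)=-(N-p+r)\,\beta\ot\phi+\text{terms of smaller order}.
\end{equation}
The number $N-p+r$ is positive unless $p=N$ and $r=0$, that is, unless $\beta\ot\phi\in Z$. So $P$ is injective on $C(\g;\Dc)/Z$, and hence on its subspace $C(\g,\h;\Dc)/Z_\h$. It preserves this subspace and its finite dimensional weight spaces, so it is bijective there. A complex with a null-homotopic automorphism is acyclic.

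The last assertion follows from $\varepsilon(\delta)=1$.
\end{proof}

\section{Factorization of the classes of nonzero weight}

In this section we combine Propositions \ref{euler} and \ref{local}. The argument resembles the recovery of a homogeneous Lagrangian from its Euler--Lagrange expression: $\dK$ takes the variation, and $\Lambda^{-1}$ integrates by parts.

\subsection{Divergence free vector fields}

Let $\g=\s_N$. The divergence gives an exact sequence of graded $\g$-modules $0\to\g\to W\to\Oc\to0$. Its dual is
\begin{equation}
0\longrightarrow\Dc\longrightarrow W^\vee\longrightarrow\g^\vee\longrightarrow0,
\end{equation}
where $\phi\in\Dc$ is sent to $\phi\circ\dv$. The formula
\[
\pr(Y)=Y-\frac{\dv Y}{N+k}\,E\qquad(Y\in W_k)
\]
defines a graded $\g_0$-equivariant projection of $W$ onto $\g$, with $\pr(E)=0$. Let $\sigma:\g^\vee\to W^\vee$ be its transpose, and put
\begin{equation}
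\partial=\dCE\,\sigma-\sigma\,\dCE:\ C^{q-1}(\g;\g^\vee)\to C^q(\g;\Dc).
\end{equation}
This is the connecting map. It anticommutes with $\dCE$, and it preserves weights and relative cochains.

\begin{lemma}\label{conn}
We have $N\varepsilon\partial=I$.
\end{lemma}

\begin{proof}
By definition,
\[
\partial(\beta\ot\phi)=\sum_l\theta^l\wg\beta\ot\bigl(X_l\sigma\phi-\sigma X_l\phi\bigr).
\]
Since $\dv E=N$, the functional $N\varepsilon$ on $\Dc\subset W^\vee$ is evaluation at $E$. We have $(\sigma X_l\phi)(E)=0$ and
\[
(X_l\sigma\phi)(E)=(\sigma\phi)([E,X_l])=k_l\,\phi(X_l).
\]
Hence $N\varepsilon\partial(\beta\ot\phi)=\sum_lk_l\,\phi(X_l)\,\theta^l\wg\beta=(\phi\circ D)\wg\beta$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $N\ge2$, let $\h\subset\fsl_N$ be a subalgebra, and let $w\ne0$. Then
\[
v\wg\ :\ H^{q-N}(\s_N^0,\h)_{w+N}\longrightarrow H^q(\s_N,\h)_w
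\]
is surjective for every $q$. A right inverse is $\frac Nw\,\Lambda^{-1}\partial\,\dK$.
\end{theorem}

\begin{proof}
Let $\alpha$ be a relative cocycle of degree $q$ and weight $w$. Then $\partial\dK\alpha$ is a cocycle of weight $w$ in $C^q(\s_N,\h;\Dc)$. By Proposition \ref{local},
\[
\partial\dK\alpha=v\wg\eta\ot\delta+\dCE\rho
\]
for a cocycle $\eta\in C^{q-N}(\s_N^0,\h)_{w+N}$ and a relative cochain $\rho$. We apply $N\varepsilon$ to both sides. Lemma \ref{conn} and \eqref{eulereq} give
\[
w\,\alpha=N\,v\wg\eta+N\,d(\varepsilon\rho),
\]
and we divide by $w$.
\end{proof}

\begin{remark}
Take $\h=\mathfrak{so}_N$, and consider a foliation with a transverse volume form. The characteristic homomorphism sends $v$ to that form and $\eta$ to a leafwise cohomology class; see \cite{Kont,KM}. So every characteristic class of nonzero weight of such a foliation is the product of the transverse volume form and a leafwise class.
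\end{remark}

\subsection{The Poisson algebra}

Let $N=2n$. We abbreviate $\p=\p_{2n}$ and $\ham=\ham_{2n}$. The coadjoint module $\p^\vee$ is $\Dc$, with weights shifted by $-2$. When $\delta$ is regarded as a one-cochain of $\p$, we denote it by $c$. Then
\begin{equation}\label{gysin}
C(\p,\h)=C(\ham,\h)\oplus c\wg C(\ham,\h),\qquad dc=-\om ,
\end{equation}
where $\om(f,g)=\{f,g\}(0)$. The cocycle $\om$ lies in $\bigwedge^2\g_{-1}^*$, and $\om^n$ is a nonzero multiple of $v$. On the isotropy subalgebra $c$ is closed, so that
\begin{equation}\label{split}
H(\p^0,\h)=H(\ham^0,\h)\oplus c\wg H(\ham^0,\h).
\end{equation}

\begin{theorem}\label{poisson}
For $w\ne0$, every class in $H^q(\p_{2n},\h)_w$ is of the form $c\wg\om^n\wg\eta$ with $\eta\in H^{q-2n-1}(\ham_{2n}^0,\h)_{w+2n+2}$.
\end{theorem}

\begin{proof}
Let $\alpha$ be such a class. By Proposition \ref{local}, $\dK\alpha$ is the class of $v\wg\eta\ot\delta$ for a unique $\eta\in H(\p^0,\h)$. Since $\delta\circ D=-2c$, Proposition \ref{euler} gives
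\begin{equation}\label{poissoneq}
w\,\alpha=-2\,c\wg v\wg\eta\qquad\text{in }H(\p,\h).
\end{equation}
The second component of $\eta$ in \eqref{split} does not contribute, because $c\wg c=0$.
\end{proof}

\subsection{Hamiltonian vector fields}

The module $\ham^\vee$ is the kernel of $\varepsilon:\Dc\to\C$. We may therefore regard $\dK\alpha$, for $\alpha\in C(\ham)$, as a cochain with values in $\Dc$. This defines
\begin{equation}
\Ec=\Lambda^{-1}\dK:\ H^q(\ham,\h)_w\longrightarrow H^{q-2n-1}(\ham^0,\h)_{w+2n+2}.
\end{equation}
Since $\varepsilon\dK=0$, Proposition \ref{local} shows that
\begin{equation}\label{kerv}
v\wg\Ec(\alpha)=0\qquad\text{in }H(\ham,\h).
\end{equation}

\begin{theorem}\label{hamthm}
Let $n\ge1$ and $\alpha\in H^q(\ham_{2n},\h)_w$.
\begin{itemize}
\item[(i)] If $w\ne2$, then $\alpha$ lies in the image of Kontsevich's homomorphism \eqref{kont} if and only if $\om\wg\alpha=0$.
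\item[(ii)] If $w\ne0$, then $\alpha$ is represented by a cocycle divisible by $\om$.
\item[(iii)] If $w\ne0$, then $\alpha$ is the product of $\om$ and a cohomology class if and only if $\Ec(\alpha)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the letter $\alpha$ also for a representing cocycle. All cochains below are relative to $\h$.

(i) The condition is necessary because $\om\wg v=0$. Conversely, let $\om\wg\alpha=d\beta$. By \eqref{gysin}, $c\wg\alpha+\beta$ is a cocycle of $\p$, and its weight $w-2$ is nonzero. Theorem \ref{poisson} gives
\[
c\wg\alpha+\beta=c\wg v\wg\eta+d\rho
\]
for a cocycle $\eta$ of $\ham^0$ and a cochain $\rho$ of $\p$. The contraction $\iota_1$ with the central element $1\in\p$ anticommutes with $d$ and maps $C(\p,\h)$ to $C(\ham,\h)$. Applying it, we obtain $\alpha=v\wg\eta-d\iota_1\rho$.

(ii) Regard $\alpha$ as a cocycle of $\p$. By Theorem \ref{poisson} and \eqref{gysin},
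\[
\alpha=c\wg v\wg\eta+d(\rho_1+c\wg\rho_2)
\]
with $\rho_1,\rho_2\in C(\ham,\h)$. The terms that do not contain $c$ give $\alpha=d\rho_1-\om\wg\rho_2$.

(iii) By \eqref{gysin}, $\alpha$ is the product of $\om$ and a cohomology class exactly when it becomes zero in $H(\p,\h)$. Since $\iota_1\alpha=0$, the cochain $\dK\alpha$ is the same for $\p$ as for $\ham$. So the class $\eta$ in \eqref{poissoneq} is $\Ec(\alpha)$, placed in the first summand of \eqref{split}. If $\Ec(\alpha)=0$, then $\alpha$ vanishes in $H(\p,\h)$ by \eqref{poissoneq}. If $\alpha$ vanishes in $H(\p,\h)$, then $\dK\alpha$ vanishes in $H(\p,\h;\Dc)$, and $\Ec(\alpha)=0$ by Proposition \ref{local}.
\end{proof}

On the plane there is no exceptional positive weight, and each exotic class gives rise to two leaf classes.

\begin{corollary}\label{plane}
Let $w>0$. Every class in $H^q(\ham_2,\h)_w$ is of the form $\om\wg\eta$ with $\eta\in H^{q-2}(\ham_2^0,\h)_{w+2}$. Moreover,
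\[
\Ec:H^q(\ham_2,\h)_w\to H^{q-3}(\ham_2^0,\h)_{w+4}
\]
is injective, and its image lies in the kernel of Kontsevich's homomorphism.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{main} for $N=2$. It implies that $\om$ annihilates all classes of weight $w+2$. Hence $\Ec$ is injective in weight $w$ by Theorem \ref{hamthm}(iii). The last claim is \eqref{kerv}.
\end{proof}

\begin{example}
Let $\h=\fsp_2$. The Gelfand--Kalinin--Fuks class and the Metoki class factor through $H^5(\ham_2^0,\h)_{10}$ and $H^7(\ham_2^0,\h)_{16}$ respectively. These are the factorizations of \cite{KM} and \cite{Mika}. The map $\Ec$ shows in addition that $H^4(\ham_2^0,\h)_{12}$ and $H^6(\ham_2^0,\h)_{18}$ are nonzero. This agrees with the pairs of terms $-t^{10}+t^{12}$ and $-t^{16}+t^{18}$ in the Euler characteristic series
\[
1+t^2-t^{10}+t^{12}-t^{14}-t^{16}+t^{18}-3t^{24}+2t^{26}+\cdots
\]
of $H(\ham_2^0,\h)$, computed in \cite[Section 5]{KM}.
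\end{example}

\section{The cochain algebra of divergence free vector fields}

In this section $\g=\s_N$. We use Theorem \ref{main} to compare the absolute and the relative cohomology and to determine all products.

\subsection{Absolute and relative cohomology}

The Lie algebra $\fsl_N$ acts semisimply on each weight space of cochains. So there is a Hochschild--Serre spectral sequence \cite{HS}
\begin{equation}\label{hs}
E_2=H(\fsl_N)\ot H(\g,\fsl_N)_w\ \Longrightarrow\ H(\g)_w ,
\end{equation}
and there is a similar one for $\g^0$.

\begin{proposition}
For $w\neq0$ we have $H(\s_N)_w\cong H(\fsl_N)\ot H(\s_N,\fsl_N)_w$.
\end{proposition}

\begin{proof}
The spectral sequence of $\g^0$ degenerates at $E_2$, because the classes of $\fsl_N$ extend to $\g^0$ through the projection $\g^0\to\fsl_N$. Multiplication by $v$ maps it to \eqref{hs}, and this map is surjective on $E_2$ by Theorem \ref{main}. By induction on the page, all differentials of \eqref{hs} vanish.
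\end{proof}

\subsection{Products}

Let $F^p\subset C(\g)$ be the $p$-th power of the ideal generated by the $\xi^j$. Then $F^{N+1}=0$, and $F^N$ consists of the multiples of $v$. The part of weight zero is a truncated Weil algebra up to quasi-isomorphism. This is classical (see \cite[Chapter 2]{Fuks}), and we recall the argument in the form that we need.

\begin{lemma}\label{zero}
Every class of positive degree in $H(\s_N)_0$ has a representative in $F^p$ for some $p>N/2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the curvature of the projection $W\to W_0=\fgl_N$. Its entries lie in $W_{-1}^*\wg W_1^*$. By the theorem of Gelfand and Fuks \cite{GF}, the algebra $C(W,\fgl_N)$ is generated by the cocycles $s_i=\tr\Omega^i$ with $1\le i\le N$. The cochains of weight zero that are invariant under $\fsl_N$ are the $GL_N$-invariant ones. By complete reducibility, the restriction map
\[
C(W,\fgl_N)\to R:=C(\g,\fsl_N)_0
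\]
is therefore surjective. It sends $s_1$ to zero.

For a partition $J=(j_1\le\dots\le j_b)$ of $p=|J|$ with $j_1\ge2$, the monomial $s_J=s_{j_1}\cdots s_{j_b}$ lies in $F^p$. So it vanishes for $p>N$. For $p\le N$, let $\tau$ be a permutation of $\{1,\dots,p\}$ without fixed points. The fields $Y_i=x_i^2\partial_{\tau(i)}$ are divergence free, and $[e_l,Y_i]=2\delta_{il}\,x_i\partial_{\tau(i)}$. It follows that $s_J(e_1,\dots,e_p,Y_1,\dots,Y_p)$ is nonzero exactly when $\tau$ has cycle type $J$. Hence the $s_J$ with $|J|\le N$ form a basis of $R$.

Let $h_2,\dots,h_N$ be the Chern--Simons cochains, with $dh_i=s_i$. They have weight zero and restrict to the primitive generators of $H(\fsl_N)$. The map $\bigwedge(h_2,\dots,h_N)\ot R\to C(\g)_0$ is an isomorphism on the $E_2$ term of \eqref{hs}, so it is a quasi-isomorphism. In positive degrees, the cohomology of its source has Vey's basis (see \cite{Godb}), which consists of the cocycles
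\[
h_{i_1}\cdots h_{i_a}\,s_J,\qquad i_1<\dots<i_a,\quad i_1\le j_1,\quad |J|\le N<i_1+|J| .
\]
Such a cocycle lies in $F^{|J|}$, and $2|J|\ge i_1+|J|>N$.
\end{proof}

\begin{theorem}\label{formal}
For every $N\ge2$, the algebra $C(\s_N)$ contains a subalgebra of cocycles which maps isomorphically onto $H(\s_N)$ and in which any two elements of positive degree have product zero. In particular $C(\s_N)$ is formal, and all products and Massey products of classes of positive degree vanish.
\end{theorem}

\begin{proof}
Choose a basis of the cohomology in positive degrees that is homogeneous for the degree and the weight. By Theorem \ref{main} and Lemma \ref{zero}, each basis element has a representative in some $F^p$ with $p>N/2$. The product of two such representatives lies in $F^{N+1}=0$. Together with $1$, they span the required subalgebra.
\end{proof}

Thus the cochain algebra of $\s_N$, and in particular that of $\ham_2$, has the homotopy type of a wedge of spheres, as is the case for the Lie algebra of all formal vector fields.

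\section{Trivalent classes}

In this section $\g=\ham_{2n}$ and $\h=\fsp_{2n}$. We study the part of Kontsevich's homomorphism that comes from cubic Hamiltonians,
\begin{equation}
\Phi:\ \Bigl(\bigwedge\nolimits^{j}\g_1^*\Bigr)^{\h}\longrightarrow H^{j+2n}(\g,\h)_{j-2n},\qquad \eta\mapsto\om^n\wg\eta .
\end{equation}
The conjecture of \cite[Section 3]{KM} states that $\Phi=0$ for $j>2n$.

\subsection{Cohomology in the top degree}

\begin{lemma}\label{top}
Multiplication by $\om^n$ is an isomorphism from $H^j(\g^0,\h)_j$ onto $H^{j+2n}(\g,\h)_{j-2n}$, and $\Phi$ is surjective.
\end{lemma}

\begin{proof}
A relative cochain involves no factor from $\g_0^*$. If a monomial in it has degree $q$, weight $w$, and $p$ factors among the $\xi^i$, then $w\ge(q-p)-p$. That is, $q-w\le2p\le4n$. So in weight $w$ the relative complex vanishes above degree $w+4n$, and in degrees $w+4n-1$ and $w+4n$ it consists of multiples of $v$. Lemma \ref{vol} gives the isomorphism. The second claim holds because $C^j(\g^0,\h)_j=(\bigwedge^j\g_1^*)^\h$.
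\end{proof}

Let $\Ac_k$ be the space spanned by the trivalent graphs with $2k$ vertices, not necessarily connected, with a cyclic order at each vertex, modulo the AS and IHX relations. Let $\Gamma$ be a graph with $2k$ cyclically ordered trivalent vertices and $2n+2$ free half-edges, called legs, each attached to one of these vertices. We write $\langle\Gamma\rangle\in\Ac_k$ for the sum of the graphs obtained by joining the legs in pairs in all possible ways. Let $\Rc_k\subset\Ac_k$ be the span of all the $\langle\Gamma\rangle$.

The description of invariant cochains by graphs is due to Kontsevich \cite{Kont} and to Garoufalidis and Nakamura \cite{GN}. The relations $\langle\Gamma\rangle=0$ are the relations $P_{n+1}$ of Le, Murakami and Ohtsuki \cite{LMO}.

\begin{lemma}\label{graphs}
We have $H^{2k}(\g^0,\h)_{2k}\cong\Ac_k/\Rc_k$.
\end{lemma}

\begin{proof}
We use the two fundamental theorems of invariant theory for $Sp_{2n}$ \cite{DP}. The invariant multilinear forms on $\C^{2n}$ are spanned by the products of symplectic pairings attached to perfect matchings of the arguments. The relations among these products are spanned by the expressions obtained by choosing $2n+2$ of the arguments, taking the Pfaffian of their pairings, and multiplying by a product of pairings of the remaining arguments.

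To keep track of signs, we regard $\C^{2n}$ as an odd super vector space. Then the symplectic form is supersymmetric, a cubic form is antisymmetric in the super sense, and the Pfaffian is the sum over all matchings with coefficient one. We apply the fundamental theorems to $6k$ arguments, grouped in $2k$ triples, and pass to coinvariants under the permutations that preserve the grouping. This identifies $(\bigwedge^{2k}\g_1^*)^\h$ with the space of trivalent graphs modulo AS and the sums $\langle\Gamma\rangle$.

The relative cochains of $\g^0$ of degree $2k-1$ and weight $2k$ form the space $(\bigwedge^{2k-2}\g_1^*\ot\g_2^*)^\h$. It is spanned by the graphs with one four-valent vertex, all other vertices being trivalent. The coboundary is dual to the Poisson bracket $\bigwedge^2\g_1\to\g_2$, so it splits that vertex in the three possible ways. The coboundaries are therefore spanned by the IHX relations.
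\end{proof}

\subsection{Exotic classes of weight two}

Let $\prt(k)$ be the number of partitions of $k$, with $\prt(0)=1$.

\begin{lemma}\label{count}
We have $\Rc_k=0$ for $k\le n$, and $\dim\Rc_{n+1}\le\prt(n+1)$. For $k\ge4$ we have $\dim\Ac_k\ge\prt(k)+\prt(k-4)$.
\end{lemma}

\begin{proof}
If two legs of $\Gamma$ are attached to the same vertex, then exchanging them reverses the cyclic order there, and $\langle\Gamma\rangle=0$ by AS. So we may assume that the $2n+2$ legs are attached to distinct vertices. This is impossible for $k\le n$.

For $k=n+1$, every vertex carries exactly one leg, so $\Gamma$ is a disjoint union of wheels. The reflection of a wheel with $m$ legs reverses the cyclic order at $m$ vertices. Hence $\langle\Gamma\rangle=0$ unless all the wheels have an even number of legs. Up to sign, the remaining elements are indexed by the partitions of $n+1$. They are the polywheels of Hitchin and Sawon \cite{HiSa}.

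Under disjoint union, $\bigoplus_k\Ac_k$ is the symmetric algebra on the span of the connected graphs. This span is nonzero in every degree $k\ge1$, since the weight system of $\fsl_2$ with its Killing form takes the value $\pm3$ on the necklace of $k$ double edges. In degree $4$ it has dimension $2$; see \cite{Ohts,MSS}. So the algebra contains a polynomial algebra with one generator in each positive degree and one further generator in degree $4$. Counting the monomials of degree $k$ in which the further generator occurs at most once gives the last inequality.
\end{proof}

\begin{theorem}\label{cubic}
For every $n\ge3$, the map $\Phi$ is nonzero in degree $j=2n+2$. More precisely, its image is $H^{4n+2}(\ham_{2n},\fsp_{2n})_2$, and this space has dimension at least $\prt(n-3)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{top} and \ref{graphs}, the image is the stated space, and it is isomorphic to $\Ac_{n+1}/\Rc_{n+1}$. By Lemma \ref{count}, its dimension is at least
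\[
\prt(n+1)+\prt(n-3)-\prt(n+1)=\prt(n-3). \qedhere
\]
\end{proof}

The smallest counterexample obtained in this way is a nonzero class in $H^{14}(\ham_6,\fsp_6)_2$.

\begin{remark}
We have not used the description of the cohomology of $\ham_{2n}$ in nonpositive weights that is quoted in \cite{KM} from \cite{GKF}, according to which it is generated by $\om$ and the Pontryagin classes. That description has to be restricted to small $n$. For $4\le k\le n$, the three lemmas above identify $H^{2k+2n}(\g,\h)_{2k-2n}$ with $\Ac_k$. Its dimension exceeds $\prt(k)$, which is the number of monomials in $\om$ and the Pontryagin classes of that degree and weight. Theorem \ref{hamthm} applies to these weights as well.
\end{remark}

\end{document}
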